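\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\title{Transposed pentagon identities and the higher-rank 3D index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove that the $\mathrm{PGL}(N)$ 3D index is a well-defined
  topological invariant of cusped hyperbolic $3$-manifolds for every
  $N$.  If the manifold has more than one cusp, the index is also
  invariant under the Weyl group at each cusp.
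\end{abstract}

\maketitle

\section{Introduction}

The 3D index \cite{DGG} is a collection of $q$-series computed from an
ideal triangulation of a $3$-manifold $M$ with torus boundary.
Physically, it is the superconformal index of the theory obtained by
wrapping two M5-branes on $M$.  The sum that defines it diverges for
some triangulations, so its invariance does not follow from the
pentagon identity alone.  Garoufalidis \cite{G} determined when it
converges.  Garoufalidis, Hodgson, Rubinstein and Segerman \cite{GHRS}
then obtained an invariant of hyperbolic manifolds from triangulations
that refine the Epstein--Penner decomposition.  A second construction,
by a contour integral, was given in \cite{GK}.

For $N$ branes, Dimofte, Gabella and Goncharov \cite{DGaG} constructed
a theory $T_N[M]$ by cutting each tetrahedron into $(N^3-N)/6$
octahedra.  It is expected to depend only on $M$.  It is also expected
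that the symmetry $\mathrm{U}(1)^{N-1}$ at each cusp is enhanced to
$\mathrm{SU}(N)$, an assumption that enters holographic computations
\cite{GKL}.  For the index of $T_N[M]$, these expectations predict
topological invariance and Weyl invariance.  To our knowledge neither
has been proved for any $N \geq 3$.  The convergence proof of
\cite{GHRS} rests on normal surface theory and is specific to $N=2$.

In this paper we prove that, for every $N$ and every cusped hyperbolic
$3$-manifold, the index converges on the regular refinements of the
Epstein--Penner decompositions and takes the same value on all of
them.  It is therefore a topological invariant.  We also prove its
invariance under the Weyl group $S_N$ at each cusp separately, when
there are at least two cusps.  The second result appears to be new
even for $N=2$, where it is expected on physical grounds \cite{GY}.

The method comes from the work of Yagi \cite{Y} on the tetrahedron
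equation.  There a tetrahedral weight is placed on six of the eight
corners of a cube.  The tetrahedron equation follows by applying the
pentagon identity forwards for the weight and backwards for its
transpose.  The six corners span an octahedron, and the resulting
lattice is the one that fills each tetrahedron in \cite{DGaG}.  We
iterate Yagi's pair of moves to obtain a pentagon identity for whole
tetrahedra, using positive dihedral angles to justify every exchange
of sums.  Near a cusp the same lattice falls into layers, and a Weyl
reflection exchanges the twists of two adjacent layers, much as
commuting layer transfer matrices exchange spectral parameters.

Several ingredients have earlier sources.  The splitting of a $2$--$3$
move into moves on octahedra appears in \cite{DGaG}, following
\cite{FG}, without a treatment of convergence.  The use of regular
triangulations joined by flat tetrahedra is taken from \cite{GHRS}.
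The Weyl group action has a counterpart for surfaces in \cite{GS}.

Two limitations should be stated.  We do not prove that every
triangulation on which the index converges gives the same series.  For
manifolds with one cusp, we do not obtain the full Weyl symmetry.

We define the index and prove a convergence criterion in
section~\ref{sec:index}.  Section~\ref{sec:moves} treats $2$--$3$
moves.  Topological invariance is proved in section~\ref{sec:hyp} and
Weyl invariance in section~\ref{sec:Weyl}.  We close with some
comments in section~\ref{sec:conclusions}.

\section{The 3D index of shaped triangulations}
\label{sec:index}

\subsection{Tetrahedral weight}

Put $t = -q^{1/2}$, so that $q = t^2$.  We work with formal series in
$t$ with real exponents, finitely many below any bound, and write
$\val$ for the lowest exponent.  A sum \emph{converges} if, for every
$C$, only finitely many of its terms have $\val \leq C$.  A convergent
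sum may be rearranged at will.

The tetrahedron index of \cite{DGG} and its symmetric form are
\begin{gather}
  I_\Delta(m,e)
  := \sum_{n \geq \max(0,-e)}
  \frac{(-1)^n q^{n(n+1)/2 - (n+e/2)m}}{(q;q)_n (q;q)_{n+e}} \,,
  \\
  J(s) := t^{-s_2} I_\Delta(s_2-s_3, s_1-s_2) \,,
  \qquad s = (s_1,s_2,s_3) \in \Z^3 \,.
\end{gather}
Write $\one = (1,1,1)$ and call $s$ \emph{reduced} if its smallest
entry is $0$.  It is known \cite{GHRS, GHHR} that $J$ is symmetric in
its arguments, that $J(0) = 1 + O(q)$, and that
\begin{equation}
  \label{eq:J}
  J(s + r\one) = t^{-r} J(s) \,,
  \qquad
  \val J(s) = s_1s_2 + s_1s_3 + s_2s_3 \quad \text{for reduced $s$} \,.
\end{equation}
We extend $J$ to $\Z^3 + \Q\one$ by the first rule, and by zero to the
rest of $\Q^3$.

For angles $\alpha = (\alpha_1,\alpha_2,\alpha_3)$ with sum $\pi$, the
\emph{tetrahedral weight} is
\begin{equation}
  T_\alpha(s) := t^{\alpha \cdot s/\pi} J(s) \,.
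\end{equation}
It depends only on the class of $s$ in $\Q^3/\Q\one$, and is supported
on the lattice $\Z^3/\Z\one$.  For reduced $s \in \Z^3$,
\begin{equation}
  \label{eq:val}
  \val T_\alpha(s)
  = (s_1s_2 + s_1s_3 + s_2s_3) + \alpha \cdot s/\pi \,.
\end{equation}
If all three angles are positive, only finitely many classes have
valuation below a given bound.

\subsection{Pentagon identity}

Fix an additive group $\A$ with $\Z \subset \A \subset \Q$, in which
all state variables will take their values.  Place variables $x_{ij}$
on the edges of a simplex with vertices $0,\dots,4$.  Let $s^{(m)}$ be
the triple of sums $x_{ij} + x_{kl}$ over pairs of opposite edges of
the tetrahedron that omits $m$.  The \emph{pentagon identity} is
\begin{equation}
  \label{eq:P}
  J(s^{(1)}) J(s^{(3)})
  = \sum_{x_{13} \in \A} q^{x_{13}} J(s^{(0)}) J(s^{(2)}) J(s^{(4)}) \,.
\end{equation}
For $\A = \Z$ this is the identity of \cite{DGG, G} in symmetric form.

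Call a triple \emph{null} if its entries are equal.  For
$\{i,j,k\} = \{0,2,4\}$, put $u_j = x_{1j} + x_{ik}$ and
$u'_j = x_{3j} + x_{ik}$, so that $u = s^{(3)}$ and $u' = s^{(1)}$.
With $w = x_{02} + x_{04} + x_{24}$ and $z = x_{13} + w$ we have
\begin{equation}
  s^{(j)} = (z,\, u_i + u'_k,\, u_k + u'_i) + (x_{ik} - w)\one \,.
\end{equation}
Hence, for variables in any abelian group,
\begin{equation}
  \label{eq:null}
  \text{$s^{(0)}, s^{(2)}, s^{(4)}$ are null}
  \iff
  \text{$s^{(1)}, s^{(3)}$ are null and $z = u_0 + u'_0$} \,.
\end{equation}
Applied to $\Q/\Z$, this shows that both sides of \eqref{eq:P} vanish
unless $u$ and $u'$ lie in $\Z^3 + \Q\one$.  In that case the first
rule in \eqref{eq:J} reduces \eqref{eq:P} to the integral identity.

Following \cite{Y}, the \emph{transpose} of a weight is obtained by
exchanging the variables on each pair of opposite edges.  Our weight
depends only on the sums over these pairs, so \eqref{eq:P} and
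\eqref{eq:null} also hold for its transpose.

\subsection{$N$-decompositions}

Let $X$ be an ideal triangulation of an oriented $3$-manifold $M$ with
torus boundary.  We call $X$ \emph{shaped} if each tetrahedron carries
nonnegative dihedral angles, equal on opposite edges and with sum
$\pi$ at each vertex, and the angles around each edge of $X$ add up to
$2\pi$.  A tetrahedron is \emph{positive} if all its angles are
positive, and \emph{flat} if its angles are $\pi$, $0$, $0$.

Fix $N \geq 2$, and write $|n|$ for the sum of the entries of $n$.
The \emph{points} of a tetrahedron with vertices $0,1,2,3$ are the
$n \in \Z_{\geq 0}^4$ with $|n| = N$, other than the four vectors
$Ne_v$.  We view $n/N$ as barycentric coordinates, so that face
gluings identify points.  Each $b \in \Z_{\geq 0}^4$ with $|b| = N-2$
is the \emph{base} of an \emph{octahedron} $o$ with the six vertices
$b + e_i + e_j$, $i \neq j$.

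At the vertex $b + e_i + e_j$ we place the dihedral angle of the edge
$ij$, and we denote the resulting triple of angles by $\alpha(o)$.
For a function $x$ on points, $s_o(x)$ is the triple of sums of $x$
over pairs of opposite vertices of $o$.  We call $x$ null if every
$s_o(x)$ is null.  For any collection of octahedra,
\begin{equation}
  \label{eq:angles}
  \prod_o T_{\alpha(o)}(s_o(x))
  = t^{\sum_p \theta_p x(p)/\pi} \prod_o J(s_o(x)) \,,
\end{equation}
where $\theta_p$ is the total angle at the point $p$.  Within one
tetrahedron, $\theta_p$ is $2\pi$ at an interior point, $\pi$ at a
point inside a face, and the dihedral angle at a point of an edge.
Thus $\theta_p = 2\pi$ at every point of $X$.

\subsection{The index}

A face $F$ of $X$ and a vertex $v$ of $F$ determine an edge of the
triangulation of $\partial M$.  Represent a class
$\gamma \in H^1(\partial M; \A^{N-1})$ by a cocycle on the dual cell
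decomposition.  The cocycle assigns numbers $\omega_{F,v}(a)$,
$1 \leq a \leq N-1$, to the co-oriented faces and their vertices.  We
set $\omega_{F,v}(0) = 0$.

A \emph{twisted state} consists of an $\A$-valued function $x^\Delta$
on the points of each tetrahedron $\Delta$, such that
\begin{equation}
  x^{\Delta'}(n) - x^\Delta(n) = \sum_{v \in F} \omega_{F,v}(n_v)
\end{equation}
whenever $n$ lies on a face $F$ leading from $\Delta$ to $\Delta'$.
The cocycle condition makes these requirements consistent around each
edge.  Two twisted states differ by an untwisted one, that is, by a
function on the points of $X$.  Let $K$ be the group of null untwisted
states.  The \emph{index} of $X$ is
\begin{equation}
  \label{eq:index}
  \CI_X(\gamma) := \sum_{x \bmod K} \ \prod_o T_{\alpha(o)}(s_o(x)) \,,
\end{equation}
where $x$ runs over twisted states.  Changing $\omega$ by a coboundary
adds to $x^\Delta$ a function of the form $\sum_v g_v(n_v)$, which is
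null.  Hence \eqref{eq:index} depends only on $\gamma$.

For $\gamma = 0$ the summand is $q^{\sum_p x(p)} \prod_o J(s_o(x))$.
There is one gluing equation for each point \cite{DGaG, GGZ}, and
$(s_o(x))_o$ is the combination of their exponent vectors with
coefficients $x(p)$.  Thus \eqref{eq:index} is the sum that the rules
of \cite{DGG} assign to $T_N[M]$, with peripheral charges $\gamma$.
The choice $\A = \Z$ gives integral charges.  The choice $\A = \Q$
includes the fractional ones, such as half-longitudes, and sums over
all discrete sectors.  By \eqref{eq:angles}, a change of angles only
multiplies $\CI_X(\gamma)$ by a power of $t$.

\subsection{Convergence}

We call a shaped triangulation \emph{peelable} if each tetrahedron is
positive or flat, and the flat ones can be ordered with the following
property.  Each flat tetrahedron has an edge of angle $\pi$, called
its \emph{bottom}, whose other occurrences all lie in positive
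tetrahedra or in earlier flat ones.  In particular, a triangulation by
positive tetrahedra is peelable.

\begin{proposition}
  \label{prop:conv}
  If $X$ is peelable, then $\CI_X(\gamma)$ converges for every $N$ and
  $\gamma$, and $\CI_X(0)$ is $1$ plus terms of positive valuation.
\end{proposition}

\begin{proof}
  Let $x$ be a real-valued untwisted state, and let $D_o$ be the
  reduced representative of $s_o(x)$.  We claim that if both terms on
  the right of \eqref{eq:val} vanish at $s = D_o$ for every $o$, then
  all $D_o$ are zero.

  The claim implies the proposition.  Both terms are nonnegative.  If
  infinitely many summands of \eqref{eq:index} had bounded valuation,
  their reduced triples would form an unbounded set.  Rescaling them to
  norm one and passing to a limit would give a nonzero counterexample
  to the claim.  For $\gamma = 0$, the claim also shows that only
  $x = 0$ contributes in valuation zero.

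  To prove the claim we need the Neumann--Zagier relation
  \cite{GGZ}, whose short proof we recall.  Order the vertices of each
  tetrahedron compatibly with the orientation.  If $p = b + e_i + e_j$
  is a vertex of $o$, put
  \begin{equation}
    \delta_{o,p}
    := \sum_{\{i',j'\} = \{i,j\}} \sgn(i',j',k,l) \, x(p - e_{i'} + e_l) \,,
  \end{equation}
  where the sum is over four permutations $(i',j',k,l)$ of
  $(0,1,2,3)$.  This is the difference of the two entries of $s_o(x)$
  that do not involve the vertex $p$.  Summing over the octahedra of
  one tetrahedron that contain $p$, we obtain the sum of
  $\sgn(i,j,k,l)\, x(p - e_i + e_l)$ over all permutations with
  $p_i, p_j > 0$.  The terms with $p_k > 0$ cancel under
  $j \leftrightarrow k$.  What remains is one expression for each face
  $n_k = 0$ containing $p$.  It depends only on the values of $x$ on
  that face, and changes sign with the orientation of the face.  Hence
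  \begin{equation}
    \label{eq:NZ}
    \sum \delta_{o,p} = 0 \,,
  \end{equation}
  where the sum is over all occurrences of a given point of $X$ as a
  vertex of an octahedron.

  In a positive tetrahedron, $\alpha(o) \cdot D_o = 0$ forces
  $D_o = 0$.  Now take a flat tetrahedron with bottom $02$, and assume
  that $D$ vanishes in the earlier ones.  Let $o$ have base $b$ and put
  $p = b + e_0 + e_2$.  The entry of $D_o$ with angle $\pi$ is zero, and
  so is at least one of the other two.  It is therefore enough to show
  that $\delta_{o,p} = 0$.  We use induction on $b_1 + b_3$.  The other
  octahedra of this tetrahedron that contain $p$ have smaller
  $b_1 + b_3$.  Since $p_0, p_2 > 0$, every other tetrahedron that
  contains $p$ contains the bottom edge, so it is positive or earlier.
  Thus all other terms of \eqref{eq:NZ} vanish, and
  $\delta_{o,p} = 0$.
\end{proof}

\section{Shaped $2$--$3$ moves from transposed pentagon identities}
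\label{sec:moves}

\subsection{The bipyramid}

Consider the points $n \in \Z_{\geq 0}^5$ with $|n| = N$.  For
$b \in \Z_{\geq 0}^5$ with $|b| = N-2$ and $0 \leq m \leq 4$, let
$O(b,m)$ be the octahedron with vertices $b + e_i + e_j$, where $i$,
$j$, $m$ are distinct.  We call it even or odd according to the parity
of $m$.  The two triangulations of the bipyramid with apexes $1$ and
$3$ give the collections
\begin{equation}
  B := \{O(b,m) \mid \text{$m$ odd},\ b_m = 0\} \,,
  \qquad
  B' := \{O(b,m) \mid \text{$m$ even},\ b_m = 0\} \,.
\end{equation}
The \emph{boundary points} are those with $n_1n_3 = 0$ and
$n_0n_2n_4 = 0$.  All other vertices of a collection of octahedra will
be called interior.  Given values $y$ at the boundary points, put
\begin{equation}
  \label{eq:Z}
  Z(B; y) := \sum_x q^{\sum_{p\ \mathrm{interior}} x(p)}
  \prod_{o \in B} J(s_o(x)) \,,
\end{equation}
where $x$ runs over the $\A$-valued extensions of $y$ to the interior
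vertices.  The same definition applies to any collection.

\begin{proposition}
  \label{prop:local}
  The sums $Z(B;y)$ and $Z(B';y)$ converge and are equal.  Moreover,
  $y$ has a null extension to $B$ if and only if it has one to $B'$,
  and null extensions are unique.
\end{proposition}

\begin{proof}
  We pass from $B$ to $B'$ by moves of two kinds.

  For $|b| = N-2$, the move $P(b)$ replaces $O(b,1)$, $O(b,3)$ by
  $O(b,0)$, $O(b,2)$, $O(b,4)$.  If we label the point $b + e_i + e_j$
  by the edge $ij$, this is \eqref{eq:P} read from left to right.  It
  creates the point $b + e_1 + e_3$.

  For $c \in \Z_{\geq 0}^5$ with $|c| = N-3$, the move $Q(c)$ replaces
  the three even octahedra $O(c+e_m,m)$ by the two odd ones of the same
  form.  Label the point $c + e_k + e_l + e_m$ by the edge $ij$
  complementary to $\{k,l,m\}$.  In $O(c+e_m,m)$ the vertex in
  position $kl$ then carries the label of the opposite edge.  So $Q(c)$
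  is the pentagon identity for the transpose, read from right to left.
  It removes the point $c + e_0 + e_2 + e_4$.

  Put $h(n) = n_1 + n_3$.  Let $B_k$ consist of
  \begin{itemize}
  \item the even $O(b,m)$ with $h(b) < k$ and $b_m = 0$;
  \item all odd $O(b,m)$ with $h(b) = k$;
  \item the odd $O(b,m)$ with $h(b) > k$ and $b_m = 0$.
  \end{itemize}
  Then $B_0 = B$ and $B_{N-1} = B'$.  Starting from $B_k$, perform all
  $P(b)$ with $h(b) = k$.  The new octahedra with $b_m > 0$ fall into
  triples $O(c+e_m,m)$ with $h(c) = k$.  Performing these $Q(c)$ gives
  $B_{k+1}$.

  We check that the point created or removed by a move belongs to no
  other octahedron present at that time.  The point created by $P(b)$
  has $h = k+2$ and $n_1, n_3 > 0$.  The vertices of the first two
  families above have $h \leq k+1$, and those of the third have
  $n_1n_3 = 0$.  An even octahedron with base $b'$ and $h(b') = k$ has
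  only the vertex $b' + e_1 + e_3$ with $h = k+2$.  This settles
  $P(b)$.  The point removed by $Q(c)$ has $h = k$ and
  $n_0, n_2, n_4 > 0$.  The odd octahedra present at that time have
  $h > k$ at all vertices, and the first family has $n_0n_2n_4 = 0$.
  An even $O(b',m)$ with $h(b') = k$ contains the point only if
  $b' = c + e_m$.  This settles $Q(c)$.  In both cases the point is
  interior.

  By \eqref{eq:null}, each move induces a bijection of null states
  that preserves boundary values.  A null state on $B$ that vanishes on
  the boundary is zero.  Indeed, otherwise choose a point $p$ of its
  support with $p_2 + p_4$ minimal.  As $p$ is interior, it is a vertex
  of an octahedron of $B$ with base $p - e_2 - e_4$.  The state
  vanishes at the other five vertices, and hence at $p$.  This proves
  the assertions on null extensions, for every intermediate collection
  as well.

  It remains to show that \eqref{eq:Z} converges at every stage, for
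  then each move preserves its value.  Give the odd octahedra the
  angles $(\pi/3,\pi/3,\pi/3)$.  Give an even $O(b,m)$ the angle
  $2\pi/3$ at $b + e_1 + e_3$ and at the opposite vertex, and $\pi/6$
  at the other four.  In a move of either kind, the point created or
  removed has total angle $2\pi$, and the total angles at the other
  nine points are preserved.  The interior points of $B$ have total
  angle $2\pi$, so this holds at every stage.  By \eqref{eq:angles},
  the summand of \eqref{eq:Z} is a fixed power of $t$ times
  $\prod_o T_{\alpha(o)}(s_o(x))$.  All angles are positive, and by
  uniqueness of null extensions the classes of the $s_o(x)$ determine
  $x$.  Convergence now follows from \eqref{eq:val}.
\end{proof}

The angles in this proof are auxiliary, and
Proposition~\ref{prop:local} itself involves none.  We may therefore
apply it to bipyramids that contain flat tetrahedra.

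\subsection{Invariance of the index}

A $2$--$3$ move between shaped triangulations is \emph{shaped} if it
keeps the angles outside the bipyramid and preserves the sum of the
dihedral angles at each of the nine boundary edges of the bipyramid.

\begin{proposition}
  \label{prop:23}
  If $X$ and $X'$ are peelable and related by a shaped $2$--$3$ move,
  then $\CI_X(\gamma) = \CI_{X'}(\gamma)$.
\end{proposition}

\begin{proof}
  The link of each vertex in the bipyramid is a disc.  We may therefore
  represent $\gamma$ by cocycles that vanish on the faces inside the
  bipyramid and agree on all other faces.  A twisted state then
  consists of its values at the interior points of the bipyramid and
  of an outer part.  The outer parts form the same set for $X$ and
  $X'$.  By Proposition~\ref{prop:local}, the groups $K$ of $X$ and
  $X'$ restrict injectively to outer parts and have the same image.

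  Both indices converge by Proposition~\ref{prop:conv}, so we may sum
  over the interior values first.  By \eqref{eq:angles}, the inner sums
  are $Z(B;y)$ and $Z(B';y)$, multiplied by powers of $t$ determined by
  $y$ and the total angles at boundary points.  These powers agree
  because the move is shaped.  The sums agree by
  Proposition~\ref{prop:local}.
\end{proof}

\section{The index of a hyperbolic $3$-manifold}
\label{sec:hyp}

Let $M$ be an oriented cusped hyperbolic $3$-manifold of finite
volume.  A choice of horoball sizes at the cusps determines an
Epstein--Penner decomposition $\CC$ of $M$ into convex ideal polyhedra
\cite{EP}.

Triangulate each $3$-cell of $\CC$ by ideal tetrahedra, without new
vertices.  Each $2$-cell then receives a triangulation from either
side.  Join the two by a sequence of diagonal flips, and insert one
flat tetrahedron for each flip, with angle $\pi$ on the two diagonals.
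We call this stack of flat tetrahedra a \emph{pillow}, and the
resulting triangulation of $M$ a \emph{refinement} of $\CC$.  It is
shaped by its hyperbolic dihedral angles.  It is also peelable: order
each pillow from one side to the other, and take as bottom the
diagonal that is flipped away.

A refinement is \emph{regular} if the triangulation of each $3$-cell
is regular, that is, induced by heights on its vertices in the
projective model.  We use two standard facts.
\begin{enumerate}
\item Any two regular triangulations of a convex polytope are connected
  by bistellar flips \cite{DRS}.
\item If the horoball sizes are perturbed slightly, the new
  decomposition subdivides the old one, and does so regularly on each
  cell \cite{A, W}.
\end{enumerate}

\begin{theorem}
  \label{thm:inv}
  For every $N \geq 2$ and $\gamma \in H^1(\partial M; \A^{N-1})$, the
  index $\CI_X(\gamma)$ converges and has the same value for all
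  regular refinements $X$ of all Epstein--Penner decompositions of $M$.
  This value $\CI_M(\gamma)$ is a topological invariant of
  $(M,\gamma)$, and $\CI_M(0)$ has leading term $1$.
\end{theorem}

\begin{proof}
  Convergence and the leading term are given by
  Proposition~\ref{prop:conv}.  We use the following \emph{pyramid
    move}.  A pyramid over a quadrilateral, cut into two tetrahedra
  along one diagonal, is replaced by the same pyramid cut along the
  other diagonal, together with a flat tetrahedron on its base.  This
  is a shaped $2$--$3$ move.  On both sides the angle sums are the
  dihedral angles of the pyramid, and $\pi$ on the original diagonal.

  First fix $\CC$ and perform a bistellar flip in one $3$-cell.  The
  vertices of the cell lie on a sphere, so no three are collinear and
  none lies in the convex hull of the others.  There are thus three
  cases.
  \begin{itemize}
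  \item The flip is a $2$--$3$ move between positive tetrahedra.
  \item The flip changes the diagonal of a quadrilateral on the boundary
    of the cell.  It is realized by a pyramid move, whose flat
    tetrahedron is added to the adjacent pillow.
  \item The flip changes the diagonal of a quadrilateral inside the
    cell, which is the common base of two pyramids.  It is realized by
    a pyramid move in the first pyramid and an inverse pyramid move in
    the second.  The intermediate triangulation has one extra flat
    tetrahedron.  It is peelable if we put this tetrahedron first, with
    the old diagonal as its bottom.
  \end{itemize}
  By Proposition~\ref{prop:23}, the index is unchanged in each case.
  By fact (1), it now suffices to compare two regular refinements $X$
  and $X'$ that differ only in the pillow at one $2$-cell $F$.

  Let $P$ be the $3$-cell on one side of $F$, and let $u$ be a vertex of
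  $P$ not on that face.  Apply the same flips to $X$ and $X'$ until $P$
  has a regular triangulation that is a cone with apex $u$.  The two
  refinements still differ only in the pillow at $F$.  The first flat
  tetrahedron of this pillow, together with the two tetrahedra over its
  bottom edge, admits an inverse pyramid move.  The move shortens the
  pillow and changes the triangulation of $P$ only inside the cone over
  $F$.  Repeating it, we absorb the whole pillow, passing through
  refinements of $\CC$.  In the end $F$ carries the triangulation that
  it receives from its other side, so $X$ and $X'$ have become the same
  refinement.  Hence the index depends only on $\CC$.

  Next let $\CC'$ be a subdivision of $\CC$ as in fact (2).  In each
  $3$-cell of $\CC$, refine the subdivision to a regular triangulation.
  It restricts to a regular triangulation of each cell of $\CC'$.
  Choose the flips of the pillows within the $2$-cells of $\CC'$, using
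  none for the $2$-cells that lie inside a $3$-cell of $\CC$.  The
  result is a regular refinement of both $\CC$ and $\CC'$.  The index is
  therefore locally constant in the horoball sizes, and hence constant.

  Thus $\CI_M(\gamma)$ depends only on the hyperbolic structure, and
  Mostow--Prasad rigidity completes the proof.
\end{proof}

\begin{remark}
  The exponents of $\CI_M(\gamma)$ lie in $\A$.  In particular, for
  $\A = \Z$ the index belongs to $\Z[[q^{1/2}]]$.  To see this, apply
  \eqref{eq:angles} in each tetrahedron.  Modulo $\pi\A$, only the
  points on edges contribute to $\sum_p \theta_p x(p)$.  Their
  contribution is a sum, over the corners of the triangles of
  $\partial M$ and over $a$, of the angle times a local primitive of
  $\omega(a)$.  Each angle is a difference of directions of edges in a
  flat torus, modulo $\pi$.  After summation by parts around each
  vertex, every edge of $\partial M$ contributes its direction times
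  the value of $\omega(a)$ twice, with opposite signs.
\end{remark}

\section{Weyl symmetry}
\label{sec:Weyl}

Let $\gamma_1, \dots, \gamma_{N-1}$ be the components of the
restriction of $\gamma$ to a cusp $c$, and put
$\gamma_0 = \gamma_N = 0$.  The Weyl group at $c$ is generated by the
reflections
\begin{equation}
  \label{eq:refl}
  \gamma_a \mapsto \gamma_{a-1} + \gamma_{a+1} - \gamma_a \,,
  \qquad 1 \leq a \leq N-1 \,,
\end{equation}
each of which fixes the other components and the charges at the other
cusps.  The $a$th reflection exchanges $\gamma_a - \gamma_{a-1}$ and
$\gamma_{a+1} - \gamma_a$.

\subsection{A state sum on a flat torus}

Let $\Sigma$ be a geodesic triangulation of a flat torus
$\R^2/\Lambda$, and let $\xi, \eta \in \Hom(\Lambda,\A)$.  Consider
$\A$-valued functions $x$ on the vertices and $y$ on the edges of the
lift of $\Sigma$ to $\R^2$.  We require that translation by
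$\lambda \in \Lambda$ adds $\xi(\lambda)$ to $x$ and $\eta(\lambda)$ to
$y$.  For a triangle $\tau = p_1p_2p_3$ with angles $\alpha(\tau)$, put
\begin{equation}
  s_\tau := (x_1 + y_{23},\, x_2 + y_{13},\, x_3 + y_{12}) \,,
\end{equation}
where $x_i = x(p_i)$ and $y_{ij} = y(p_ip_j)$.  Its class modulo $\one$
does not depend on the lift of $\tau$.  Define
\begin{equation}
  F_\Sigma(\xi; y)
  := \sum_{x \bmod \A} \ \prod_{\tau \in \Sigma} T_{\alpha(\tau)}(s_\tau) \,,
\end{equation}
where $x$ is taken modulo constants.  The sum converges, since the
angles are positive and the classes of the $s_\tau$ determine $x$ up to
a constant.

\begin{proposition}
  \label{prop:torus}
  $F_\Sigma(\xi; y) = F_\Sigma(\eta - \xi; y)$.
\end{proposition}

\begin{proof}
  We first examine three operations on $\Sigma$.

  \emph{Moving a vertex slightly.}  Suppose that the direction of the
  edge $p_ip_j$ changes by $\epsilon_{ij}$.  For a counterclockwise
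  triangle, the part of $\alpha(\tau) \cdot s_\tau$ that involves $x$
  changes by
  \begin{equation}
    \epsilon_{12}(x_2 - x_1) + \epsilon_{23}(x_3 - x_2)
    + \epsilon_{31}(x_1 - x_3) \,.
  \end{equation}
  These terms cancel in the sum over triangles.  So $F_\Sigma$ is
  multiplied by a power of $t$ that does not depend on $\xi$.

  \emph{Flipping an edge.}  Let $\Sigma'$ be the geodesic triangulation
  obtained by replacing the diagonal $p_1p_3$ of a quadrilateral
  $p_1p_2p_3p_4$ by $p_2p_4$.  Denote the angles of the quadrilateral by
  $\phi_i$.  Regard $x_i$ as the variable on an edge from $p_i$ to a
  fifth vertex, and apply \eqref{eq:P} with summation variable
  $y_{24}$.  In the weights of the old triangles and in those of the
  new ones, the exponent of $t$ contains $x_i$ with the same
  coefficient $\phi_i/\pi$.  Therefore
  \begin{gather}
    \label{eq:flip}
    F_\Sigma(\xi; y) = \sum_{y_{24}} \kappa \, F_{\Sigma'}(\xi; y') \,,
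    \\
    \kappa
    = t^{(2\pi - \phi_1 - \phi_3) y_{24}/\pi + \ell(y)}
    J(y_{13} + y_{24},\, y_{12} + y_{34},\, y_{14} + y_{23}) \,,
  \end{gather}
  where $y'$ is $y$ with $y_{13}$ replaced by $y_{24}$, and $\ell$ is
  linear in the old edge variables.  We must justify the exchange of
  the sums over $x$ and $y_{24}$.  Only one coset of $\Z$ contributes
  to the second.  By \eqref{eq:J}, $\val\kappa$ grows quadratically as
  $y_{24} \to -\infty$.  It grows at least linearly as
  $y_{24} \to +\infty$, because $\phi_1, \phi_3 < \pi$.  The weights of
  the triangles have nonnegative valuation, and the sum over $x$
  converges for each $y_{24}$.  So the double sum converges.

  \emph{Deleting a vertex.}  Suppose that $\Sigma$ is obtained from
  $\Sigma'$ by dividing a triangle into three at a point $p$.  The
  angles at $p$ add up to $2\pi$, and those at the other three vertices
  add up to the angles of the large triangle.  Summing over $x(p)$ with
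  \eqref{eq:P} gives $F_\Sigma = \kappa' F_{\Sigma'}$, where $\kappa'$
  depends only on $y$.

  None of the coefficients depends on $\xi$.  In each case, therefore,
  the proposition for the new triangulation and all $y$ implies the
  proposition for $\Sigma$.

  If $\Sigma$ has more than one vertex, choose a vertex $p$ and a
  geodesic triangulation $\Sigma'$ on the remaining ones.  After moving
  $p$ slightly, we may assume that it lies inside a triangle of
  $\Sigma'$.  Any two geodesic triangulations of a flat torus with the
  same vertices are connected by flips \cite{DST}.  So we can flip
  $\Sigma$ to the subdivision of $\Sigma'$ at $p$, and then delete $p$.
  By induction, we may assume that $\Sigma$ has a single vertex.

  The lifted vertices are now the points of $\Lambda$, and the sum has
  the single term $x = \xi$.  Write
  $y(pp') = y^0(pp') + \eta(p + p')/2$ with $y^0$ periodic, and put
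  $\zeta = \xi - \eta/2$.  The two triangles of $\Sigma$ are exchanged
  by $p \mapsto -p$, which preserves angles and sends each edge to a
  translate of itself.  Their triples, modulo $\one$, are therefore
  \begin{equation}
    (y^0_{23}, y^0_{13}, y^0_{12})
    \pm (\zeta(p_1), \zeta(p_2), \zeta(p_3)) \,.
  \end{equation}
  The product of the two weights is even in $\zeta$, as required.
\end{proof}

\subsection{Reflections at a cusp}

\begin{theorem}
  \label{thm:Weyl}
  If $M$ has at least two cusps, then for every $N \geq 2$ the index
  $\CI_M(\gamma)$ is invariant under the Weyl group at each cusp.
\end{theorem}

\begin{proof}
  We first isolate the cusp $c$.  Start with disjoint horoballs at all
  cusps.  The complement of the cusp neighborhoods in $M$ is compact.
  So there is a $D$ such that every point outside the horoballs at $c$
  is within distance $D$ of a horoball at another cusp.  Shrink the
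  horoballs at $c$ by a distance greater than $D$.  A point that has a
  nearest horoball at $c$ then lies in one of the original horoballs at
  $c$, and has only one nearest horoball at $c$.  The vertices of a
  $3$-cell of $\CC$ are the centers of the nearest horoballs to some
  point.  Hence each cell has at most one vertex at $c$.

  Give every cell that has such a vertex a regular triangulation coned
  from it.  A $2$-cell through $c$ receives the same triangulation from
  both sides, and we use the empty pillow there.  We obtain a regular
  refinement $X$ in which every tetrahedron at $c$ is positive and has
  exactly one vertex at $c$.  Label this vertex $0$, and call $n_0$ the
  \emph{level} of a point of such a tetrahedron.  By
  Theorem~\ref{thm:inv}, we may compute the index with $X$.

  Fix $a$ with $1 \leq a \leq N-1$.  The points of level $a$ are the
  vertices of a geodesic triangulation $\Sigma$ of the cusp torus,
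  obtained by cutting each triangle of the link into $(N-a)^2$
  congruent triangles.  The octahedra that have a vertex of level $a$
  form two layers.  One with $b_0 = a-1$ meets level $a$ in the
  triangle with vertices $b + e_0 + e_i$, $i = 1,2,3$.  One with
  $b_0 = a$ meets it in the triangle with vertices $b + e_j + e_k$,
  $1 \leq j < k \leq 3$.  Every triangle of $\Sigma$ arises exactly once
  in this way, and its Euclidean angles are the angles of the octahedron
  at the same points.

  An edge of $\Sigma$ has endpoints $r + e_j$ and $r + e_k$ for some
  $r$.  Assign to it
  \begin{equation}
    \label{eq:y}
    y := x(r + e_0) + x(r - e_0 + e_j + e_k) \,,
  \end{equation}
  with the convention $x(Ne_0) = 0$.  If the edge lies in a face of $X$,
  so do both points in \eqref{eq:y}.  For the two layers we find,
  respectively,
  \begin{equation}
    s_\tau = s_o + x(b + 2e_0)\one \,,
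    \qquad
    s_\tau = s_o + x(b - e_0 + e_1 + e_2 + e_3)\one \,.
  \end{equation}
  Thus the weight of each octahedron is the weight of its triangle.

  In the links of the other cusps, the triangles that come from
  tetrahedra at $c$ form stars around the edges leading to $c$, and no
  triangle lies in two such stars.  We may therefore choose $\omega$ so
  that $\omega_{F,v} = 0$ whenever $F$ meets $c$ and $v \neq 0$.  Lift
  the tetrahedra at $c$ to the universal cover of the cusp torus, and
  remove the remaining twist by a primitive of $\omega$.  The values of
  a state at level $k$ then have periods $\gamma_k$.  In particular,
  $\xi = \gamma_a$ and $\eta = \gamma_{a-1} + \gamma_{a+1}$.

  Now sum \eqref{eq:index} over the values at level $a$ first.  The null
  states supported on level $a$ are the constants, so the inner sum is
  $F_\Sigma(\gamma_a; y)$.  The range of the outer sum, the function
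  $y$ and the weights of the remaining octahedra do not depend on
  $\gamma_a$.  By Proposition~\ref{prop:torus}, the index is invariant
  under the reflection \eqref{eq:refl}.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

We have constructed the $\mathrm{PGL}(N)$ 3D index as a topological
invariant of cusped hyperbolic $3$-manifolds, and established its Weyl
symmetry when there is more than one cusp.  The only identity of
$q$-series needed for the moves is the pentagon identity, used for the
tetrahedral weight and for its transpose.  For $N = 2$ the moves $Q(c)$
of section~\ref{sec:moves} do not occur.  The condition on the
transpose in \cite{Y} is thus what allows a weight to be promoted from
rank one to every rank.

Two questions remain open.  Ge \cite{Ge} has recently shown that every
cusped hyperbolic $3$-manifold has a geometric ideal triangulation.  By
Proposition~\ref{prop:conv} the index of any such triangulation
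converges.  We have identified it with $\CI_M$ only when it can be
joined to a regular refinement by shaped $2$--$3$ moves through
peelable triangulations, and we expect the two to agree in general.

The other question is Weyl symmetry for manifolds with one cusp.  There
every tetrahedron meets the cusp four times and the layers of octahedra
can cross themselves, so the values at one level cannot in general be
summed separately.  A version of Proposition~\ref{prop:torus} for such
immersed layers would extend Theorem~\ref{thm:Weyl} to knot
complements.

\end{document}
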